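\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[bottom=3cm, left=3cm, right=3cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\H}{\mathcal H}
\renewcommand{\L}{\mathcal L}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\renewcommand{\d}{\,\mathrm d}
\newcommand{\ol}{\overline}

\begin{document}

\title[Confined elasticae with small excess length]{A short proof of the energy expansion for confined elasticae with small excess length}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wojtowytsch showed that the least elastic energy of a closed curve of length $2\pi+\delta$ embedded in the unit disc is $2\pi+\Theta\,\delta^{1/3}+o(\delta^{1/3})$, and computed $\Theta\approx 36.69$ from an obstacle problem on the line. We give short, self-contained proofs of both results. The expansion comes from two elementary inequalities for the function $(1-|\gamma|^2)/2$. The obstacle problem is solved by a change of variables which makes it convex. Neither proof uses an existence theorem or a compactness argument for minimisers. A few more lines improve the remainder to $O(\delta)$.
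\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The elastic energy of a closed planar curve $\gamma$ with curvature $\kappa$ is
\[
\W(\gamma)=\int_\gamma\kappa^2\d\H^1 .
\]
Among curves of a given length, circles have the least energy. A curve inside the open unit disc $B_1(0)$ which is longer than $2\pi$ cannot be a circle, and one may ask how much energy the extra length costs.

Confined elastic curves were studied by Dondl, Mugnai and R\"oger \cite{DMR}. For surfaces of area $4\pi+\delta$ in the unit ball, M\"uller and R\"oger \cite{MR} found that the least Willmore energy exceeds that of the sphere by an amount of order $\delta^{1/2}$. For curves, the case of small excess length was settled by Wojtowytsch \cite{W} and the case of large length by Mugnai \cite{M}. This note concerns the former. The competitors are
\[
\M_L=\left\{\gamma\in C^\infty\big(S^1;B_1(0)\big)\:\Big|\:\gamma\text{ is embedded and }|\gamma'|\equiv \frac L{2\pi}\right\},
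\]
and the answer is expressed through the functionals
\[
\E(\phi)=\int(\phi'')^2\d x,\qquad \L(\phi)=\int\frac{(\phi')^2}2-\phi\d x
\]
and the set $M=\{\phi\in C_c^\infty(\R)\mid\phi\ge0,\ \L(\phi)=1\}$. The main theorem of \cite{W} reads as follows.

\begin{theorem}[{\cite[Theorem 1.1]{W}}]\label{theorem main}
Let $\Theta=\inf_{\phi\in M}\E(\phi)$. Then
\[
\inf_{\gamma\in\M_{2\pi+\delta}}\W(\gamma)=2\pi+\Theta\,\delta^{1/3}+o(\delta^{1/3})\qquad\text{as }\delta\searrow0 .
\]
\end{theorem}

The proof in \cite{W}, the only one we know of, starts from a minimiser in the $W^{2,2}$-closure of $\M_{2\pi+\delta}$. It shows by compactness that this curve is a radial graph, uses the classification of closed elasticae to show that it touches the unit circle, and then applies an expansion of $\W$ from \cite{GNR} together with interpolation estimates. We need none of these steps. The key point is that for an {\em arbitrary} closed curve of length $L$ in the disc, parametrised by arc-length, the function $\phi=(1-|\gamma|^2)/2$ satisfies
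\[
\W(\gamma)\ge L+\E(\phi)
\]
with no error term. Computing the winding number of $\gamma$ in terms of the same function bounds the excess length, and the lower bound follows. For the upper bound we use the rescaled bumps of \cite{W}.

We also reprove the second result of \cite{W}, which identifies $\Theta$. Throughout, $\rho\in(\pi,3\pi/2)$ is the first positive root of $\tan\rho=\rho$, so $\rho\approx4.4934$.

\begin{theorem}[{\cite[Theorem 1.2 and Lemma 4.3]{W}}]\label{theorem line}
We have $\Theta=6^{1/3}\rho^2\approx36.69$. With $R=6^{1/3}$ and $\mu=\rho/R$, the function
\[
\ol u(x)=\begin{cases}\dfrac{R^2-x^2}2+\dfrac1{\mu^2}\left(1-\dfrac{\cos(\mu x)}{\cos\rho}\right)&|x|\le R\\[2mm] 0&|x|>R\end{cases}
\]
minimises $\E$ in $\ol M=\{\phi\in W^{2,2}(\R)\cap L^1(\R)\mid\phi\ge0,\ \L(\phi)=1\}$. It is even, belongs to $C^{2,1}_c(\R)\setminus C^3(\R)$, is positive precisely on $(-R,R)$, and increases strictly on $[-R,0]$.
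\end{theorem}

In \cite{W}, this function is reached as a limit of minimisers on bounded intervals, through a case analysis of the Euler--Lagrange equation and a separate proof that $\Theta>0$. We take the formula from there and verify its optimality directly. On an interval where $\phi$ is monotone, the functional $\E-2\L$ is convex in $|\phi'|^{3/2}$, viewed as a function of the height $\phi$. This settles the case of a single bump, and any further bumps can be cut out one at a time.

The same arguments give a better remainder than the one in \cite{W}.

\begin{corollary}\label{corollary rate}
The error term in Theorem \ref{theorem main} is $O(\delta)$.
\end{corollary}

Several of our tools have been used before. Differentiating $\langle\gamma,\gamma'\rangle$ is Chakerian's way of bounding the length of a confined curve by its total curvature \cite{C}. For long curves, Mugnai \cite{M} also replaces expansions for radial graphs by exact identities in arc-length, working with the depth $1-|\gamma|$ and the polar angle. The substitution $|\phi'|^{3/2}$ is known from the theory of twist systems of van den Berg and Vandervorst \cite{BV}. Cutting and pasting at points of equal value and slope is an established technique for second order Lagrangians, see \cite{KV,P}. No result from these papers or from \cite{W} is assumed below.

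Section \ref{section curves} contains the two inequalities for curves, and Section \ref{section expansion} deduces Theorem \ref{theorem main} from them. Theorem \ref{theorem line} and Corollary \ref{corollary rate} are proved in Section \ref{section line}, which is not needed for Theorem \ref{theorem main}. We close with some comments in Section \ref{section conclusion}.

\section{Two Estimates for Elastic Curves}\label{section curves}

In this section, $\gamma:\R/L\Z\to\ol{B_1(0)}$ is a smooth closed curve parametrised by arc-length, and
\[
\phi=\frac{1-|\gamma|^2}2\ge0,\qquad p=|\det(\gamma,\gamma')|,\qquad m=\min p .
\]
Since $|\gamma'|=1$, we have
\begin{equation}\label{eq identities}
\phi'=-\langle\gamma,\gamma'\rangle,\qquad 1+\phi''=-\langle\gamma,\gamma''\rangle,\qquad p^2=|\gamma|^2-(\phi')^2=1-2\phi-(\phi')^2 .
\end{equation}

\begin{lemma}\label{lemma energy}
The energy satisfies $\W(\gamma)\ge L+\int_0^L(\phi'')^2\d s$.
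\end{lemma}

\begin{proof}
As $|\gamma|\le1$, we have $\kappa^2=|\gamma''|^2\ge\langle\gamma,\gamma''\rangle^2=(1+\phi'')^2$. Integrate and use $\int_0^L\phi''\d s=0$.
\end{proof}

\begin{lemma}\label{lemma length}
If $m>\frac L{4\pi}$, then
\[
L-2\pi\le\int_0^L\frac{(\phi')^2}{2m^3}-\phi\d s .
\]
\end{lemma}

\begin{proof}
Write $r=|\gamma|$, so that $m\le p\le r\le1$. The polar angle $\theta$ of $\gamma$ satisfies $|\theta'|=p/r^2\in(0,1/m]$. Thus $\theta$ is monotone, and $\int_0^L|\theta'|\d s$ is a positive integer multiple of $2\pi$. It is at most $L/m<4\pi$, so it equals $2\pi$. It remains to integrate the inequality
\[
1-|\theta'|=\frac{r-p}{r^2}-\frac{1-r}r=\frac{(\phi')^2}{r^2(r+p)}-\frac{1-r}r\le\frac{(\phi')^2}{2m^3}-\phi ,
\]
in which we used $r^2-p^2=(\phi')^2$ and $\phi=(1-r)\frac{1+r}2\le\frac{1-r}r$.
\end{proof}

\section{Energy Expansion at $2\pi$}\label{section expansion}

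As observed in \cite{W}, the rescaling $\phi_t(x)=t^2\phi(x/t)$ with $t>0$ satisfies
\begin{equation}\label{eq scaling}
\E(\phi_t)=t\,\E(\phi),\qquad \L(\phi_t)=t^3\,\L(\phi).
\end{equation}
This turns the definition of $\Theta$ into an inequality.

\begin{lemma}\label{lemma scaling}
The set $M$ is not empty, and $\Theta^3\,\L(\phi)\le\E(\phi)^3$ for all non-negative $\phi\in W^{2,2}(\R)\cap L^1(\R)$.
\end{lemma}

\begin{proof}
By \eqref{eq scaling}, every non-negative $\phi\in C_c^\infty(\R)$ with $\L(\phi)>0$ has a rescaling in $M$. Large multiples of any bump function are of this kind, so $M\neq\emptyset$. The inequality follows for these $\phi$, and it is trivial if $\L(\phi)\le0$. Cutting off and mollifying extends it to the general case.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem main}]
{\bf Upper bound.} Fix $\phi\in M$ and identify $\R^2$ with $\mathbb C$. For small $t>0$ let
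\[
u=t^5+\phi_t,\qquad \gamma_t(\theta)=e^{-u(\theta)+i\theta},\qquad\theta\in[-\pi,\pi].
\]
Since $u$ is positive, and constant near $\pm\pi$, this is a smooth closed curve embedded in $B_1(0)$. From $\gamma_t'=i(1+iu')\gamma_t$ we read off the speed $e^{-u}\sqrt{1+(u')^2}$ and the tangent angle $\frac\pi2+\theta+\arctan u'$. On an interval of length $O(t)$ we have $u=O(t^2)$, $u'=O(t)$ and $u''=O(1)$, while $u=t^5$ elsewhere. Hence, using $\int u''\d\theta=0$ and \eqref{eq scaling},
\begin{align*}
\H^1(\gamma_t)&=\int_{-\pi}^\pi e^{-u}\sqrt{1+(u')^2}\d\theta=2\pi+\L(\phi_t)+O(t^5)=2\pi+t^3+O(t^5),\\
\W(\gamma_t)&=\int_{-\pi}^\pi\left(1+\frac{u''}{1+(u')^2}\right)^2\frac{e^u\d\theta}{\sqrt{1+(u')^2}}=\int_{-\pi}^\pi(1+u'')^2\d\theta+O(t^3)=2\pi+t\,\E(\phi)+O(t^3).
\end{align*}
By the intermediate value theorem, for each small $\delta$ there is $t=\delta^{1/3}+O(\delta)$ with $\H^1(\gamma_t)=2\pi+\delta$. Reparametrising with constant speed, we obtain
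\begin{equation}\label{eq upper}
\inf_{\M_{2\pi+\delta}}\W\le2\pi+\E(\phi)\,\delta^{1/3}+C\delta\qquad\text{for }0<\delta<\delta_0,
\end{equation}
where $C$ and $\delta_0$ depend only on bounds for the support and the $C^2$-norm of $\phi$. Since $\E(\phi)$ can be taken arbitrarily close to $\Theta$, the upper bound follows.

{\bf Lower bound.} Let $L=2\pi+\delta$ and $\gamma\in\M_L$. We may assume that $\W(\gamma)\le2\pi+(\Theta+1)\,\delta^{1/3}$. Translate $\gamma$ until it first touches the unit circle, and parametrise it by arc-length from a point of contact. The function $\phi\ge0$ of Section \ref{section curves} then vanishes at $0$ and $L$, and so does $\phi'$. We restrict $\phi$ to $[0,L]$ and extend it by zero to an element of $W^{2,2}(\R)\cap L^1(\R)$.

By Lemma \ref{lemma energy}, $\E(\phi)\le(\Theta+1)\,\delta^{1/3}$. Integrating $\phi''$ from $0$ and using the Cauchy--Schwarz inequality, we see that $\phi'$ and $\phi$ are $O(\delta^{1/6})$ uniformly. By \eqref{eq identities}, $m=1-O(\delta^{1/6})$, with a constant independent of $\gamma$. For small $\delta$, Lemma \ref{lemma length} therefore applies and gives
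\begin{equation}\label{eq constraint}
\L(m^{-3}\phi)=m^{-3}\int_0^L\frac{(\phi')^2}{2m^3}-\phi\d s\ge m^{-3}\delta .
\end{equation}
Lemmas \ref{lemma energy} and \ref{lemma scaling} now yield
\begin{equation}\label{eq lower}
\W(\gamma)-2\pi\ge\E(\phi)=m^6\,\E(m^{-3}\phi)\ge m^5\,\Theta\,\delta^{1/3}.
\end{equation}
As $m=1-O(\delta^{1/6})$, the proof is complete.
\end{proof}

\section{Obstacle Problem on the Line}\label{section line}

\subsection{The Profile}

It is convenient to work with the following rescaling of $\ol u$:
\[
U(x)=\frac{\rho^2-x^2}2+1-\frac{\cos x}{\cos\rho}\quad\text{for }|x|\le\rho,\qquad U(x)=0\quad\text{for }|x|>\rho .
\]

\begin{lemma}\label{lemma profile}
The even function $U$ lies in $C_c^{2,1}(\R)\setminus C^3(\R)$, and $U'<0$ on $(0,\rho)$. On $(-\rho,\rho)$ it solves
\begin{equation}\label{eq first integral}
2U'U'''-(U'')^2+(U')^2+2U=0 .
\end{equation}
Moreover, $\E(U)=\rho^3$ and $\L(U)=\rho^3/6$.
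\end{lemma}

\begin{proof}
On $(-\rho,\rho)$ we have
\[
U'=\frac{\sin x}{\cos\rho}-x,\qquad U''=\frac{\cos x}{\cos\rho}-1,\qquad U'''=-\frac{\sin x}{\cos\rho},\qquad U^{(4)}+U''+1=0 .
\]
Since $\tan\rho=\rho$, the functions $U$, $U'$ and $U''$ tend to zero at $\pm\rho$, but $U'''$ does not. This gives the regularity. As $\cos\rho<0$, we have $U'<0$ on $(0,\pi]$. On $[\pi,\rho)$ we have $U''>0$, so $U'<U'(\rho)=0$ there too.

The left hand side of \eqref{eq first integral} has derivative $2U'(U^{(4)}+U''+1)=0$ and tends to zero at $\rho$, so it vanishes. Finally, $\int U\d x=\frac23\rho^3+2\rho-2\tan\rho=\frac23\rho^3$. Testing the fourth order equation with $U$, and integrating \eqref{eq first integral}, we find
\[
\E(U)-\int(U')^2\d x+\frac23\rho^3=0,\qquad-3\,\E(U)+\int(U')^2\d x+\frac43\rho^3=0 .
\]
Thus $\E(U)=\rho^3$ and $\int(U')^2\d x=\frac53\rho^3$, whence $\L(U)=\rho^3/6$.
\end{proof}

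\subsection{Optimality of the Profile}

Set $h=U(0)$. We begin by comparing a monotone function of height $h$ with one half of $U$.

\begin{lemma}\label{lemma monotone}
Let $\phi\in W^{2,2}(a,b)$ be monotone with range $[0,h]$. Assume that $\phi'(a)=\phi'(b)=0$ and that $\phi'$ has finitely many zeros. Then
\[
J(\phi):=\int_a^b(\phi'')^2-(\phi')^2+2\phi\d x\ge\frac{\rho^3}3 .
\]
\end{lemma}

\begin{proof}
{\bf Change of variables.} After a reflection, $\phi$ is increasing. We take $z=\phi(x)$ as the independent variable, denote $z$-derivatives by dots, and set $y(z)=\phi'(x)^{3/2}$. The function $y$ is continuous on $[0,h]$ and vanishes at both ends. Away from finitely many points it is positive and locally absolutely continuous, with $\dot y=\frac32\phi''(\phi')^{-1/2}$. Since $\mathrm dz=\phi'\d x$, it follows that $y\in W^{1,2}_0(0,h)$ and
\[
J(\phi)=\int_0^h\frac49\,\dot y^2+f(z,y)\d z,\qquad f(z,y)=2z\,y^{-2/3}-y^{2/3},
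\]
all three terms being integrable. Observe that $f$ is {\em convex} in $y>0$.

Let $Y$ be obtained in the same way from $U|_{[-\rho,0]}$, for which $J=\frac12\big(\E(U)-2\L(U)\big)=\rho^3/3$. The function $Y$ is smooth and positive on $(0,h)$, and by \eqref{eq first integral}
\[
\frac89\,\ddot Y=\frac23\cdot\frac{2U'U'''-(U'')^2}{(U')^{5/2}}=-\frac23\cdot\frac{2U+(U')^2}{(U')^{5/2}}=\partial_yf(z,Y).
\]

{\bf Comparison.} Put $w=y-Y\in W_0^{1,2}(0,h)$. By convexity, almost everywhere
\[
\left(\frac49\,\dot y^2+f(z,y)\right)-\left(\frac49\,\dot Y^2+f(z,Y)\right)\ge\frac89\left(\dot Y\dot w+\ddot Yw\right)=\frac89\,\frac{\mathrm d}{\mathrm dz}\big(\dot Yw\big).
\]
We have $|w(z)|\le\|\dot w\|_{L^2}\sqrt z$. Also $\liminf_{z\to0}\sqrt z\,|\dot Y(z)|=0$, because $\dot Y^2$ is integrable and $1/z$ is not. So $\dot Yw\to0$ along a sequence $z_k\to0$, and likewise along a sequence $z_k'\to h$. Integrating over $[z_k,z_k']$ and letting $k\to\infty$, we obtain $J(\phi)-\rho^3/3\ge0$.
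\end{proof}

Next we consider functions on a circle $\R/T\Z$ of any length $T>0$. For these, the integrals in $\E$ and $\L$ are taken over one period. The scaling \eqref{eq scaling} remains valid, with $\phi_t$ defined on a circle of length $tT$.

\begin{lemma}\label{lemma periodic}
If $\phi\in W^{2,2}(\R/T\Z)$ is non-negative and has finitely many critical points, then
\[
6\rho^6\,\L(\phi)\le\E(\phi)^3 .
\]
\end{lemma}

\begin{proof}
The local extrema of $\phi$ divide the circle into $n\ge1$ arcs on which $\phi$ increases strictly and $n$ arcs on which it decreases strictly. We use induction on $n$, for all $T$ at once.

{\bf One bump.} Let $n=1$. We may assume that $\L(\phi)>0$. Subtracting $\min\phi$ preserves $\E$ and does not decrease $\L$, and the claim is invariant under rescaling. So we may also assume that $\phi$ has range $[0,h]$. Lemma \ref{lemma monotone} applies to both arcs and gives $\E(\phi)-2\L(\phi)\ge\frac23\rho^3$. By the inequality of arithmetic and geometric means,
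\[
\E(\phi)^3\ge\left(2\L(\phi)+\frac{\rho^3}3+\frac{\rho^3}3\right)^3\ge27\cdot2\L(\phi)\cdot\frac{\rho^6}9=6\rho^6\,\L(\phi).
\]

{\bf Cutting out a bump.} Let $n\ge2$. Among the $2n$ arcs, choose one, $[b,c]$, for which $|\phi(c)-\phi(b)|$ is smallest. After a reflection, $\phi$ increases on $[b,c]$ and decreases on the adjacent arcs $[a,b]$ and $[c,d]$. By minimality, every value $z\in[\phi(b),\phi(c)]$ is taken at a point $x_1(z)\in[a,b]$ and at a point $x_2(z)\in[c,d]$. These points are unique and depend continuously on $z$. The difference $\phi'(x_1)-\phi'(x_2)$ is non-negative at $z=\phi(b)$, where $x_1=b$, and non-positive at $z=\phi(c)$, where $x_2=c$. Hence for some $z$
\[
\phi(x_1)=\phi(x_2)\qquad\text{and}\qquad\phi'(x_1)=\phi'(x_2).
\]
Note that $0<x_2-x_1\le d-a<T$. The restrictions of $\phi$ to $[x_1,x_2]$ and $[x_2,x_1+T]$ thus close up to non-negative $W^{2,2}$-functions $\psi_1$ and $\psi_2$ on two shorter circles, each with finitely many critical points. The first has one increasing arc and the second has at most $n-1$. By induction,
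\[
6\rho^6\,\L(\phi)=6\rho^6\big(\L(\psi_1)+\L(\psi_2)\big)\le\E(\psi_1)^3+\E(\psi_2)^3\le\big(\E(\psi_1)+\E(\psi_2)\big)^3=\E(\phi)^3.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem line}]
Regard $\phi\in M$ as a function on a circle which is long enough to contain its support. The Fej\'er means of $\phi$ are non-negative trigonometric polynomials which converge to $\phi$ in $W^{2,2}$. They are eventually non-constant, and then have finitely many critical points. Lemma \ref{lemma periodic} gives $\E(\phi)^3\ge6\rho^6$ in the limit, so $\Theta\ge6^{1/3}\rho^2$.

On the other hand, $\ol u=U_t$ for $t=1/\mu=6^{1/3}/\rho$. By Lemma \ref{lemma profile} and \eqref{eq scaling}, $\ol u$ has the stated shape and regularity, lies in $\ol M$, and has energy $6^{1/3}\rho^2$. Since $\E\ge\Theta$ on $\ol M$ by Lemma \ref{lemma scaling}, we conclude that $\Theta=6^{1/3}\rho^2$ and that $\ol u$ is a minimiser.
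\end{proof}

\subsection{Application to the Error Term}

\begin{proof}[Proof of Corollary \ref{corollary rate}]
{\bf Upper bound.} Mollifying $\ol u$ and rescaling, we obtain a sequence in $M$ with uniformly bounded supports and $C^2$-norms whose energies tend to $\Theta$. The constants in \eqref{eq upper} are uniform along this sequence, so \eqref{eq upper} holds with $\Theta$ in place of $\E(\phi)$.

{\bf Lower bound.} We return to the function $\phi$ in \eqref{eq constraint}, for which $\E(\phi)\le C\delta^{1/3}$. Once $m^3\ge\frac12$, \eqref{eq constraint} implies $\|\phi\|_{L^1}\le\|\phi'\|_{L^2}^2$, and hence $\L(4\phi)\ge4\|\phi'\|_{L^2}^2$. As $\Theta>0$, Lemma \ref{lemma scaling} applied to $4\phi$ gives $\|\phi\|_{L^1}\le\|\phi'\|_{L^2}^2\le C\delta$. Integrating the derivatives of $(\phi')^2$ and $\phi^{3/2}$, we find
\[
\|\phi'\|_{L^\infty}^2\le2\|\phi'\|_{L^2}\|\phi''\|_{L^2}\le C\delta^{2/3},\qquad\|\phi\|_{L^\infty}^{3/2}\le\frac32\|\phi\|_{L^1}^{1/2}\|\phi'\|_{L^2}\le C\delta .
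\]
Thus $m=1-O(\delta^{2/3})$ by \eqref{eq identities}, and \eqref{eq lower} gives the claim.
\end{proof}

\section{Conclusion}\label{section conclusion}

We have shown that
\[
\inf_{\gamma\in\M_{2\pi+\delta}}\W(\gamma)=2\pi+6^{1/3}\rho^2\,\delta^{1/3}+O(\delta).
\]
We add two comments on the method.

\begin{enumerate}
\item The lower bound does not use embeddedness, so the expansion also holds for immersed curves in the closed disc. Lemma \ref{lemma energy} is valid in every dimension, and planarity enters the lower bound only through the winding number in Lemma \ref{lemma length}. This is consistent with \cite{W}, where space curves are shown to absorb the excess length at a cost of order $\delta$.

\item The number $\rho$ also appears in the sharp Nash inequality of Carlen and Loss \cite{CL} in dimension three. If a test function $\phi\ge0$ is even and decreasing on $(0,\infty)$, then $F(X)=-\phi'(|X|)/|X|$, defined on $\R^3$, satisfies
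\[
\|F\|_{L^1}=2\pi\|\phi\|_{L^1},\qquad\|F\|_{L^2}^2=2\pi\|\phi'\|_{L^2}^2,\qquad\|\nabla F\|_{L^2}^2=2\pi\|\phi''\|_{L^2}^2 .
\]
For such functions, the bound $6\rho^6\L(\phi)\le\E(\phi)^3$ can therefore also be read off from their result. The argument of Section \ref{section line} does not rely on this and assumes neither symmetry nor monotonicity.
\end{enumerate}

\end{document}
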